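\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,bbm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vac}{\mathbbm{1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fh}{\mathfrak{h}}
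\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dk}{\underline{Rep}(S_{\nu})}
\newcommand{\Dab}{\underline{Rep}^{ab}(S_{\nu})}
\newcommand{\Op}{O^{\mathfrak{p}}_{\nu}}
\newcommand{\Oph}{\widehat{O}^{\mathfrak{p}}_{\nu}}
\newcommand{\Opt}{\widetilde{O}^{\mathfrak{p}}_{\nu}}
\newcommand{\Hnu}{\cH^{\underline{\otimes}\nu}}

\begin{document}

\title{Schur-Weyl duality for symmetric tensor categories: the fusion product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova Aizenbud proved that the Deligne category $\underline{Rep}^{ab}(S_t)$ is anti-equivalent to a localization of a parabolic category $O$ for $\gl_\infty$. The localization thereby acquires a tensor product which has no evident origin in Lie theory.

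We show that this is a fusion product. A parabolic Verma module for $\gl_\infty$ is a vertex operator algebra of central charge $t$, the category $O$ consists of modules over it, and the Schur-Weyl functor is monoidal.

We also show that the phenomenon is universal. Every countably generated pre-Tannakian category over $\bC$, of any growth, is a localized category of modules over a vertex algebra, with the fusion product as its tensor product. Every finitely generated semisimple one is a vertex tensor category of modules over a simple vertex operator algebra.
\end{abstract}

\keywords{Deligne categories, Schur-Weyl duality, vertex algebras, fusion product}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
A \emph{pre-Tannakian category} is a $\bC$-linear abelian rigid symmetric monoidal category whose objects have finite length and in which $\End(\one)=\bC$. By a theorem of P. Deligne \cite{D2}, such a category comes from a supergroup exactly when the lengths of the tensor powers of each object grow at most exponentially. Many categories grow faster. Among them are Deligne's categories $\underline{Rep}^{ab}(S_t)$, $t\in\bC$ (\cite{D3}, \cite{CO}), and the categories attached to oligomorphic groups, such as the Delannoy category (\cite{HS}, \cite{HSS}). They have no fiber functor to super vector spaces.

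For $\underline{Rep}^{ab}(S_t)$, I. Entova Aizenbud found a different concrete model in \cite{EA1}, \cite{EA2}. Let $O^{\mathfrak p}_t$ be the parabolic category $O$ of $\gl_\infty$-modules of degree $t$, for the Levi subalgebra $\gl_1\oplus\gl_\infty$. Let $\widehat O^{\mathfrak p}_t$ be its quotient by the polynomial modules. The complex tensor power of $\bC^\infty$ defines a Schur-Weyl functor $SW=\Hom(\,\cdot\,,(\bC^\infty)^{\underline\otimes t})$, and the main theorem of \cite{EA2} says that the diagonal arrow below is an equivalence:
$$\xymatrix{\underline{Rep}^{ab}(S_t)^{op}\ar[rr]^-{SW}\ar[rrd]_{\widehat{SW}} && O^{\mathfrak p}_t\ar[d]\\ && \widehat O^{\mathfrak p}_t}$$
So $\widehat O^{\mathfrak p}_t$ is a tensor category, by transport of structure. Its product is not the usual tensor product of $\gl_\infty$-modules, which adds degrees.

This raises two questions. What is this product in terms of the modules themselves? And which other pre-Tannakian categories have a model of this kind? We answer both.

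\begin{thmA}
Let $t\in\bC$, and let $V_t$ be the parabolic Verma module for $\gl_\infty$ with highest weight $(t,0,0,\dots)$. Then $V_t$ has the structure of a vertex operator algebra of central charge $t$, and $O^{\mathfrak p}_t$ is a full subcategory of the category of $V_t$-modules, closed under the fusion product. This product descends to $\widehat O^{\mathfrak p}_t$, and $\widehat{SW}$ is an equivalence of symmetric monoidal categories. The duality of category $O$ is the passage to the contragredient module.
\end{thmA}

In particular, the reduced Kronecker coefficients are fusion rules of a vertex operator algebra.

\begin{thmB}
Let $\cC$ be a countably generated pre-Tannakian category over $\bC$. There exist a M\"obius vertex algebra $V$ of CFT type, a full abelian subcategory $O_V$ of $V$-modules closed under the fusion product, and a fully faithful functor $SW:\cC^{op}\to O_V$. This functor induces a symmetric monoidal equivalence from $\cC^{op}$ to the category of finite-length objects in a Serre quotient of $O_V$.

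If $\cC$ is semisimple, then $V$ is simple and no quotient is needed. If $\cC$ is finitely generated and has enough projectives (for example, if it is also semisimple), then $V$ can be chosen to be a vertex operator algebra.
\end{thmB}

The precise statement, which produces a vertex operator algebra in more cases, is Theorem \ref{thm:main}. In both theorems the fusion product is taken in a strong sense: it is universal for logarithmic intertwining operators into \emph{all} lower bounded generalized modules.

The algebra $V$ plays the role of the missing group. Theorem \ref{thm:converse} makes this precise: rigid symmetric categories with prescribed orthogonal generators correspond bijectively to a certain class of extensions of one fixed vertex algebra.

\subsection{}
We take $V$ to be the algebra of invariants of a free boson in $\cC$. Its modules, and some intertwining operators between them, are easy to write down. The difficulty is to prove that there are no other intertwining operators. The general existence and rigidity theorems for vertex tensor categories (\cite{Hu}, \cite{M2}) concern $C_1$-cofinite modules, and our modules need not be $C_1$-cofinite (Remark \ref{rmk:C1}). We solve the Ward identities directly instead. An interpolation argument separates the particles from one another, and this yields a converse to Wick's formula (Theorem \ref{thm:wick}).

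Vertex algebras inside Deligne categories were considered by P. Etingof \cite{E} and studied systematically by K. Zeng \cite{Z}, who also passes to the invariants and obtains modules over them. The constructions in Subsections \ref{ssec:fock} and \ref{ssec:modules} follow that pattern; see \cite{BR} for the analogue in quantum field theory.

When $\cC$ is the category of representations of a reductive group, the abelian part of our result is the duality of \cite{DLM} and \cite{KR}. The idea that fusion should then reproduce the tensor product of representations appears in \cite[Conjecture 6.1]{FKRW}. R. McRae \cite{M1} proved such a monoidal equivalence for compact groups, assuming either that the fusion rules are the expected ones or that a vertex tensor category containing the modules exists. We make neither assumption.

Equivalences between modules over diagram categories and parabolic categories $O$, like the one in Proposition \ref{prop:Phi}, are the subject of \cite{SS}; see also \cite{DK}. Our passage to extensions of vertex algebras is modelled on \cite{HKL} and \cite{CKM}. Theorem \ref{thm:wick} is close in spirit to the physical argument of \cite{MZ} that higher spin symmetry forces free correlation functions.

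\subsection{Notation and structure of the paper}
We work over $\bC$, and all functors are linear. We write $\bZ_+$ for the non-negative integers, $\one$ for a unit object and $\vac$ for a vacuum vector. Derivatives with the order in parentheses are divided: $\partial^{(k)}=\partial^k/k!$ and $f^{(k)}=\partial^{(k)}f$. From now on the parameter $t$ is called $\nu$, as in \cite{EA2}.

Sections \ref{sec:cat} and \ref{sec:va} contain preliminaries on tensor categories and on vertex algebras. In Section \ref{sec:free} we construct $V$ and $O_V$.

Section \ref{sec:wick} proves the converse to Wick's formula. We use it to compute the fusion product for the Brauer category in Section \ref{sec:brauer}, and in general in Section \ref{sec:general}.

Theorem B is proved in Section \ref{sec:main}, and Theorem A in Sections \ref{sec:Snu} and \ref{sec:duality}.

\section{Tensor categories and convolution}\label{sec:cat}

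\subsection{The Brauer category}
Fix a finite or countable set $I$ of \emph{colours}. For each $i\in I$ fix a number $\delta_i\in\bC$ and a positive integer $h_i$, in such a way that each integer occurs as $h_i$ for only finitely many $i$.

A \emph{coloured set} is a finite set $S$ with a map $s\mapsto i(s)$ to $I$. A \emph{matching} of $S$ is a set $\sigma$ of disjoint pairs in $S$, each pair having one colour. It need not cover $S$, and we write $S\setminus\sigma$ for the set of unmatched elements.

The \emph{Brauer category} $\cB$ is the additive Karoubian envelope of the following category. It has an object $X_S=\bigotimes_{s\in S}X_{i(s)}$ for every coloured set $S$. The space $\Hom(X_S,X_T)$ has a basis indexed by the matchings which cover $S\sqcup T$. In a composition, a loop of colour $i$ is replaced by $\delta_i$. This is the free symmetric monoidal category on objects $X_i$ of dimension $\delta_i$ which are \emph{orthogonal}, that is, equipped with a symmetric self-duality (\cite[Section 9]{D3}).

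\begin{definition}
A \emph{category over $\cB$} is an additive Karoubian symmetric monoidal category $\cD$ together with a symmetric monoidal functor $\cB\to\cD$. We require that $\cD$ have finite-dimensional $\Hom$-spaces, that $\End(\one)=\bC$, and that every object be a summand of an object coming from $\cB$.
\end{definition}

Such a category is rigid. We use the same symbols for objects of $\cB$ and their images in $\cD$.

\subsection{Convolution}
Let $\Mod(\cD)$ be the category of functors from $\cD$ to vector spaces of arbitrary dimension. The functors $P_A=\Hom(A,\,\cdot\,)$ form a family of projective generators.

The convolution $*$ of \cite{Da} is the symmetric monoidal structure on $\Mod(\cD)$ which preserves colimits in each variable and satisfies $P_A*P_B=P_{A\otimes B}$. It comes with natural maps $F(A)\otimes G(B)\to(F*G)(A\otimes B)$. Since $\cD$ is rigid,
\begin{equation}\label{eq:conv}
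(F*P_A)(Z)=F(Z\otimes A^*).
\end{equation}

Restriction $\Mod(\cD)\to\Mod(\cB)$ is lax symmetric monoidal. So $R=\Hom_{\cD}(\one,\,\cdot\,)|_{\cB}$ is a commutative algebra in $\Mod(\cB)$.

\begin{lemma}\label{lem:algebra}
Restriction identifies $\Mod(\cD)$ with the category of $R$-modules, and $F*_{\cD}G$ with the coequalizer of the two actions $R*_{\cB}F*_{\cB}G\rightrightarrows F*_{\cB}G$. Every commutative algebra $R$ in $\Mod(\cB)$ with finite-dimensional values and $R(\one)=\bC$ comes from a category over $\cB$, unique up to equivalence.
\end{lemma}
\begin{proof}
Restriction is exact and preserves direct sums. For $A\in\cB$, by \eqref{eq:conv}, it takes $P_A\in\Mod(\cD)$ to the free module $R*P_A$. These objects are projective generators on the two sides, and on both sides they represent evaluation at $A$. This gives the equivalence. The natural map from the coequalizer to $F*_{\cD}G$ is an isomorphism on these generators, hence always.

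Finally, $\cD^{op}$ is the Karoubian envelope of the category of free modules $R*P_A$. This recipe produces a category over $\cB$ from any $R$ as in the statement.
\end{proof}

\subsection{Localization}
Let $\cC$ be pre-Tannakian. It is \emph{countably} (respectively \emph{finitely}) \emph{generated} if there is a countable (finite) family of objects such that every object is a subquotient of a finite sum of tensor products of these objects and their duals.

\begin{definition}
A family of orthogonal objects $X_i$ \emph{covers} $\cC$ if every object of $\cC$ is a quotient of a finite sum of tensor products of the $X_i$.
\end{definition}

\begin{lemma}\label{lem:cover}
A countably generated category $\cC$ is covered by a countable family. If $\cC$ is finitely generated and has enough projectives, it is covered by one object.
\end{lemma}
\begin{proof}
For $Z\in\cC$ let $\langle Z\rangle$ be the category of subquotients of finite sums of copies of $Z$. It has a projective generator (\cite[Proposition 2.14]{D1}). A countably generated $\cC$ is a union of countably many $\langle Z_i\rangle$. If $G_i$ are their projective generators, take $X_i=G_i\oplus G_i^*$ with the hyperbolic form.

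In the second case take $X=Z\oplus Z^*$, where $Z$ generates $\cC$. A projective object of $\cC$ is also injective. Being a subquotient of a sum of tensor powers of $X$, it is therefore a summand of that sum.
\end{proof}

Given a covering family, let $\cD\subset\cC$ be the full subcategory of summands of finite sums of tensor products of the $X_i$. It is a category over $\cB$, with $\delta_i=\dim X_i$.

\begin{lemma}\label{lem:GP}
The functor $\Ind\cC\to\Mod(\cD)$, $Z\mapsto\Hom((\,\cdot\,)^*,Z)$, is fully faithful. Its left adjoint $\Lambda$ is exact and symmetric monoidal, and it induces an equivalence $\Mod(\cD)/\Ker\Lambda\cong\Ind\cC$.
\end{lemma}
\begin{proof}
The objects of $\cD$ generate the Grothendieck category $\Ind\cC$. So everything except monoidality is the Gabriel-Popescu theorem for a family of generators (\cite[Theorem 2.1]{Ku}). The functor $\Lambda$ preserves colimits and $\Lambda(P_A)=A^*$. It is therefore symmetric monoidal, by the universal property of convolution (\cite{IK}).
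\end{proof}

\section{Vertex algebras and the fusion product}\label{sec:va}

Our references for this section are \cite{FHL}, \cite{K} and \cite[Parts I--III]{HLZ}.

\subsection{Modules and intertwining operators}
A \emph{M\"obius vertex algebra} is a vertex algebra $V$, with vertex operators $Y(v,z)=\sum v_{(n)}z^{-n-1}$, together with a compatible action of $\mathfrak{sl}_2=\langle L_{-1},L_0,L_1\rangle$. It is of \emph{CFT type} if $V=\bigoplus_{n\ge0}V_n$ under $L_0$, with $V_0=\bC\vac$ and $\dim V_n<\infty$. It is then a \emph{vertex operator algebra} if the $L_j$ come from a conformal vector.

By a \emph{module} we mean a lower bounded generalized module. Thus a module $N$ has a compatible action of $\mathfrak{sl}_2$, it is the direct sum of the generalized eigenspaces $N_{[a]}$ of $L_0$, and for each $a\in\bC$ we have $N_{[a-n]}=0$ for large integers $n$. No finiteness is required. Morphisms and submodules respect the action of $\mathfrak{sl}_2$. We put $\overline N=\prod_aN_{[a]}$ and $N'=\bigoplus_aN_{[a]}^*$.

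An \emph{intertwining operator} from $(M_1,M_2)$ to $N$ is a linear map
$$M_1\otimes M_2\to N[\log z]\{z\},\qquad m_1\otimes m_2\mapsto\cY(m_1,z)m_2,$$
satisfying lower truncation, the Jacobi identity, the $L_{-1}$-derivative property and the $\mathfrak{sl}_2$-relations.

\begin{definition}
A \emph{fusion product} of $M_1$ and $M_2$ is a module $M_1\boxtimes M_2$ with an intertwining operator $\cY_\boxtimes$ from $(M_1,M_2)$ to it, which has the following property. Every intertwining operator from $(M_1,M_2)$ to any module $N$ equals $\psi\circ\cY_\boxtimes$ for a unique morphism $\psi:M_1\boxtimes M_2\to N$.
\end{definition}

The coefficients of $\cY_\boxtimes$ span a submodule. Applying uniqueness to the quotient map, we see that they span $M_1\boxtimes M_2$.

The constraints of the fusion product are determined by $\cY_\boxtimes$ (see \cite[Part VIII]{HLZ}, or the summary in \cite[Section 2.1]{M1}). The associativity constraint, when it exists, matches $\cY_\boxtimes(m_1,z_1)\cY_\boxtimes(m_2,z_2)m_3$ with $\cY_\boxtimes(\cY_\boxtimes(m_1,z_1-z_2)m_2,z_2)m_3$. The braiding matches $\cY_\boxtimes(m_1,z)m_2$ with $e^{zL_{-1}}\cY_\boxtimes(m_2,e^{\pi\sqrt{-1}}z)m_1$. The unit constraint is given by the action of $V$.

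\subsection{Ward identities}
An intertwining operator is determined by the map $J:M_1\otimes M_2\to\overline N$ obtained by setting $z=1$ and $\log z=0$ (\cite[Part III, Proposition 4.8]{HLZ}).

Let $v\in V$ and $f\in\bC[u,u^{-1},(u-1)^{-1}]$. For $p\in\{0,1\}$ put $v[f]_p=\Res_uY(v,u)f(p+u)$, expanding at $u=0$. Put $v[f]_\infty=\Res_uY(v,u)f(u)$, expanding at $u=\infty$. The axioms give
\begin{align}
v[f]_\infty\circ J&=J\circ\big(v[f]_1\otimes1+1\otimes v[f]_0\big),\label{eq:ward}\\
L_j\circ J&=J\circ\Big(\sum_{k=0}^{j+1}\binom{j+1}{k}L_{j-k}\otimes1+1\otimes L_j\Big),\qquad j=-1,0,1.\label{eq:sl2}
\end{align}

\section{Free fields and the category $O$}\label{sec:free}

In this section we attach a vertex algebra and a category of its modules to any category $\cD$ over $\cB$.

\subsection{The Fock object}\label{ssec:fock}
Let $H_i$ be the $\mathfrak{sl}_2$-module with basis $e_{i,k}$, $k\in\bZ_+$, and action
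$$L_{-1}e_{i,k}=(k+1)e_{i,k+1},\qquad L_0e_{i,k}=(h_i+k)e_{i,k},\qquad L_1e_{i,k}=(2h_i+k-1)e_{i,k-1},$$
where $e_{i,-1}=0$. Put $e_i(x)=\sum_ke_{i,k}x^k$.

\begin{definition}
The \emph{Fock object} is the ind-object $\sA=\Sym\big(\bigoplus_iX_i\otimes H_i\big)$ of $\cB$.
\end{definition}

The Lie algebra $\mathfrak{sl}_2$ acts on $\sA$ by derivations. By our assumption on the $h_i$, each eigenspace $\sA_n$ of $L_0$ is an object of $\cB$.

Define the fields $a_i(u)=\sum_{j\in\bZ}a_{i,j}u^j$, with coefficients $a_{i,j}:X_i\otimes\sA\to\sA$, as follows. For $k\ge0$,
\begin{itemize}
\item $a_{i,k}$ is multiplication by $X_i\otimes e_{i,k}$ (\emph{creation});
\item $a_{i,-2h_i-k}$ is $\binom{2h_i-1+k}{k}$ times the derivation which pairs $X_i$ with $X_i\otimes e_{i,k}$ (\emph{annihilation}).
\end{itemize}
The other coefficients are zero. Thus $a_{i,j}$ has degree $h_i+j$, and the annihilation part of $a_i(u)$ pairs with $e_i(x)$ to give $(u-x)^{-2h_i}$, expanded in powers of $x$.

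Define $Y(\,\cdot\,,z):\sA\otimes\sA\to\sA((z))$ on the product $(X_{i_1}\otimes e_{i_1,k_1})\cdots(X_{i_r}\otimes e_{i_r,k_r})$ to be the normally ordered product
$$:\!\partial^{(k_1)}a_{i_1}(z)\cdots\partial^{(k_r)}a_{i_r}(z)\!:.$$

This makes $\sA$ a M\"obius vertex algebra in the ind-completion of $\cB$. Indeed, when the $X_i$ are orthogonal vector spaces, this is the usual construction of free bosonic fields (\cite[Chapter 4]{K}). In fixed degrees, each axiom is an identity between combinations of Brauer diagrams, with coefficients polynomial in finitely many $\delta_i$. On vector spaces of large dimensions these diagrams are linearly independent. So the identity holds for all large integers $\delta_i$, and hence for all $\delta_i$.

The same argument proves skew-symmetry. It also shows that if $I$ is finite and all $h_i=1$, then $\sA$ has the usual quadratic conformal vector, of central charge $\sum_i\delta_i$.

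\subsection{Modules}\label{ssec:modules}
For $F\in\Mod(\cD)$ put
$$M(F)=\bigoplus_{n\ge0}F(\sA_n),\qquad V=M(P_\one)=\Hom_\cD(\one,\sA).$$
The functor $M$ is exact and preserves direct sums. Composing the maps $F(\sA)\otimes G(\sA)\to(F*G)(\sA\otimes\sA)$ with $Y$, we obtain
$$\cY_{F,G}:M(F)\otimes M(G)\longrightarrow M(F*G)((z)).$$

These maps inherit the identities of $\sA$: the $\mathfrak{sl}_2$-relations, the derivative and vacuum properties, skew-symmetry, and the Jacobi identity for any three functors. In these identities the various convolutions are identified by the constraints of $*$.

Taking some of the functors to be $P_\one$, we find that $V$ is a M\"obius vertex algebra of CFT type, that $M(F)$ is a $V$-module, and that $\cY_{F,G}$ is an intertwining operator. If $I$ is finite and all $h_i=1$, then $V$ is a vertex operator algebra.

\begin{definition}
The category $O_V$ is the full subcategory of $V$-modules isomorphic to some $M(F)$.
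\end{definition}

\subsection{The abelian structure of $O_V$}
A mode of an element of $V$ is an endomorphism of $\sA$ over $\cD$, and it acts on $M(F)$ through $F$.

\begin{lemma}\label{lem:density}
Every morphism $\sA_n\to\sA_{n'}$ in $\cD$ is the restriction of a finite sum of modes of elements of $V$.
\end{lemma}
\begin{proof}
Let $S$ be a coloured set and $\theta\in\Hom_\cD(\one,X_S)$. For $j\in\bZ^S$ let $\theta_j:\sA\to\sA$ be the result of inserting $\theta$ into $:\!\prod_sa_{i(s),j_s}\!:$.

We first check that the $\theta_j$ of degree $n'-n$ span $\Hom(\sA_n,\sA_{n'})$. We have $\sA_n=\bigoplus_\mu\sA_\mu$, where $\mu$ runs over the monomials of weight $n$ in the $e_{i,k}$, and $\sA_\mu$ is a tensor product of symmetric powers of the $X_i$. By self-duality, a morphism $g:\sA_\mu\to\sA_{\mu'}$ defines an invariant $\theta$. Choose $j$ so as to annihilate the factors of $\mu$ and create those of $\mu'$. On $\sA_\mu$ the operator $\theta_j$ is a non-zero multiple of $g$. It vanishes on the other summands of $\sA_n$, because $\mu$ divides no other monomial of weight $n$.

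Now fix $\theta$. For $k\in\bZ_+^S$, the element of $V$ defined by $\theta\otimes\bigotimes_se_{i(s),k_s}$ has the following mode of degree $n'-n$:
$$\sum_{j:\ \deg\theta_j=n'-n}\ \prod_{s}\binom{j_s}{k_s}\,\theta_j.$$
Only finitely many $j$ contribute on $\sA_n$. As $k$ varies, the coefficients span all polynomial functions of $j$. So a combination of these modes restricts on $\sA_n$ to any given $\theta_j$.
\end{proof}

\begin{proposition}\label{prop:abelian}
The functor $M:\Mod(\cD)\to O_V$ is an equivalence. The category $O_V$ is closed under direct sums, submodules and quotients.
\end{proposition}
\begin{proof}
Each $X_S$ is a summand of some $\sA_n$, namely $\sA_\mu$ for a square-free monomial $\mu$. So a functor on $\cD$ is the same as a functor on the full subcategory with objects $\sA_n$. By Lemma \ref{lem:density}, morphisms $M(F)\to M(G)$ are exactly natural transformations on this subcategory, and submodules of $M(F)$ are exactly subfunctors.
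\end{proof}

\section{A converse to Wick's formula}\label{sec:wick}

In this section we solve a system of functional equations. They will arise in Section \ref{sec:brauer} as the Ward identities of the quadratic fields.

\subsection{Statement}
Let $S$ be a coloured set, and let $x=(x_s)_{s\in S}$ and $\eps$ be variables. Write $\partial_s=\partial/\partial x_s$, and let $\tau_s^{\pm}$ be the substitution $x_s\mapsto x_s\pm\eps$. For a colour $i$, let $S(i)$ be the set of elements of that colour and put $m=2h_i-1$. For $f\in\bC[u]$ define
\begin{equation}\label{eq:D}
D_{i,f}\,\varphi=\sum_{s\in S(i)}\partial_s^{(m)}\Big(f(x_s)\,\tau_s^+\varphi+f(x_s-\eps)\,\tau_s^-\varphi\Big).
\end{equation}
Here $\varphi$ may be a rational function of $x$. It may also be a formal power series, in which case we expand in powers of $\eps$.

\begin{definition}
We call $\varphi$ \emph{bounded} if $D_{i,f}\varphi$ is a polynomial in $\eps$ for all $i$ and $f$.
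\end{definition}

Extend $f\mapsto D_{i,f}$ to $f\in\bC[x,\eps][u]$ by linearity over $\bC[x,\eps]$. For bounded $\varphi$, the function $D_{i,f}\varphi$ is still a polynomial in $\eps$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
D_{i,f}\,\varphi=\sum_{s\in S(i)}\sum_{l=0}^m\Big(f^{(l)}(x_s)\,\tau_s^+\partial_s^{(m-l)}\varphi+f^{(l)}(x_s-\eps)\,\tau_s^-\partial_s^{(m-l)}\varphi\Big),
\end{equation}
where $f$ is differentiated in $u$ only.

For $s,t$ of colour $i$ put $K_{st}=(x_s-x_t)^{-2h_i}$. For a matching $\sigma$ put $K_\sigma=\prod_{\{s,t\}\in\sigma}K_{st}$.

Now let $S=S'\sqcup S''$. Put $p_s=1$ for $s\in S'$ and $p_s=0$ for $s\in S''$, and let $\bC[[x-p]]$ be the ring of power series in the $x_s-p_s$. A matching is \emph{mixed} if each of its pairs meets both $S'$ and $S''$.

\begin{theorem}\label{thm:wick}
Every bounded $\varphi\in\bC[[x-p]]$ can be written in a unique way as
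$$\varphi=\sum_{\sigma\text{ mixed}}K_\sigma\,g_\sigma,\qquad g_\sigma\in\bC[x_s:s\in S\setminus\sigma].$$
\end{theorem}

\subsection{Rationality}
By a \emph{diagonal} we mean a hyperplane $x_s=x_t$, where $s\ne t$ have the same colour.

\begin{lemma}\label{lem:rational}
A bounded $\varphi\in\bC[[x-p]]$ is the expansion of a bounded rational function, whose poles lie on diagonals $x_s=x_t$ with $s\in S'$ and $t\in S''$.
\end{lemma}
\begin{proof}
Fix $s$ of colour $i$, write $h=h_i$, and take
$$f(u)=\frac1{u-x_s}\prod_{t\in S(i)}(u-x_t)^{2h}(u+\eps-x_t)^{2h}.$$
This polynomial vanishes to order $m$ at $x_s$. It vanishes to order $m+1$ at every other point at which it is evaluated in \eqref{eq:leibniz}. So only one term survives:
$$D_{i,f}\varphi=f^{(m)}(x_s)\,\tau_s^+\varphi=\eps^{2h}\,\Pi_s\cdot\tau_s^+(\Pi_s\varphi),\qquad\text{where }\Pi_s=\prod_{t\in S(i),\,t\ne s}(x_s-x_t)^{2h}.$$
The left side is a polynomial in $\eps$, and $\bC[[x-p]]$ is a domain. Hence $\partial_s^k(\Pi_s\varphi)=0$ for large $k$.

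Let $\Pi$ be the product of the $K_{st}^{-1}$ over all diagonals. Then $\Pi\varphi$ is killed by a power of each $\partial_s$, so it is a polynomial. Since $\varphi$ is a power series at $p$, it has no pole on a diagonal passing through $p$. Finally, each rational function $D_{i,f}\varphi$ is killed by a power of $\partial/\partial\eps$, because its expansion is.
\end{proof}

\subsection{Poles}

\begin{lemma}\label{lem:K}
Let $s\ne t$ have the same colour, and let $\beta$ be a bounded rational function for the set $S\setminus\{s,t\}$. Then $K_{st}\beta$ is bounded.
\end{lemma}
\begin{proof}
The operator $D_{i,f}$ is a sum of operators acting on one variable each. So it is enough to treat $S=\{s,t\}$ and $\beta=1$. Let $i$ be the colour of $s$ and $t$. The terms of $D_{i,f}K_{st}$ containing $\tau_s^+$ and $\tau_t^-$ are the residues of
$$f(u)\,(u-x_s)^{-2h_i}(u+\eps-x_t)^{-2h_i}$$
at its two finite poles. Their sum is the coefficient of $u^{-1}$ in the expansion at infinity, which lies in $\bC[x,\eps]$. The other two terms are handled by exchanging $s$ and $t$.
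\end{proof}

\begin{lemma}\label{lem:pole}
Let $\varphi$ be a bounded rational function with poles only on diagonals. Suppose that it has a pole of order $j\ge1$ along $x_s=x_t$, where $s,t$ have colour $i$. Then $j=2h_i$. The function
$$\beta(y)=\big((x_s-x_t)^j\varphi\big)\big|_{x_s=x_t=y}$$
does not depend on $y$, and it is bounded as a function of the remaining variables.
\end{lemma}
\begin{proof}
Put $w=x_s+\eps-x_t$. The variables $x$ are coordinates on the hyperplane $w=0$. In \eqref{eq:leibniz}, only the terms containing $\tau_s^+$ or $\tau_t^-$ can have a pole along this hyperplane. Take $f(u)=u-x_s$. Then $f(x_s)=0$ and $f(x_t-\eps)=-w$, so these terms add up to
$$\tau_s^+\partial_s^{(m-1)}\varphi+\tau_t^-\partial_t^{(m-1)}\varphi-w\,\tau_t^-\partial_t^{(m)}\varphi.$$
As $m-1$ is even, the coefficient of $w^{-j-m+1}$ in this expression is
$$\binom{j+m-2}{m-1}\big(\beta(x_t)+\beta(x_s)\big)-\binom{j+m-1}{m}\beta(x_s)=\binom{j+m-2}{m-1}\Big(\beta(x_t)-\frac{j-1}{m}\,\beta(x_s)\Big).$$
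It must vanish, because $D_{i,f}\varphi$ is a polynomial in $\eps$. The variables $x_s$ and $x_t$ are independent and $\beta\neq0$. So $\beta$ does not depend on $y$, and $j=m+1=2h_i$.

Now let $i'$ be any colour and $f\in\bC[u]$. Consider the pole of $D_{i',f}\varphi$ along $x_s=x_t$. The terms of \eqref{eq:D} indexed by $s$ or $t$ are regular there, since they shift one of these two variables. Hence
$$D_{i',f}\beta=\big((x_s-x_t)^jD_{i',f}\varphi\big)\big|_{x_s=x_t},$$
which is a polynomial in $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wick}]
By Lemma \ref{lem:rational}, existence follows from this claim: a bounded rational function $\varphi$ with poles only on diagonals is a sum of terms $K_\sigma g_\sigma$, in which $\sigma$ uses only pairs along which $\varphi$ has a pole. We prove the claim for all $S$ at once, by induction on the number of polar diagonals.

If there are none, $\varphi$ is a polynomial. Otherwise choose a polar diagonal $x_s=x_t$, and let $\beta$ be as in Lemma \ref{lem:pole}. Since $\beta$ does not depend on $y$, its poles lie on those polar diagonals of $\varphi$ which involve neither $s$ nor $t$. The function $\varphi-K_{st}\beta$ is bounded by Lemma \ref{lem:K}. Its pole along $x_s=x_t$ has order less than $2h_i$, so by Lemma \ref{lem:pole} it has no pole there. The induction hypothesis now applies to both $\beta$ and $\varphi-K_{st}\beta$.

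For uniqueness, suppose that $\sum K_\sigma g_\sigma=0$, and let $\sigma$ be maximal under inclusion with $g_\sigma\ne0$. Multiply by $K_\sigma^{-1}$ and set $x_s=x_t$ for all $\{s,t\}\in\sigma$. Only $g_\sigma$ remains, which is a contradiction.
\end{proof}

\section{The fusion product: the case of the Brauer category}\label{sec:brauer}

In this section $\cD=\cB$. We denote the corresponding vertex algebra by $W$, and put $M_S=M(P_{X_S})=\Hom_\cB(X_S,\sA)$.

\subsection{Induced modules}
A Brauer diagram with source $X_S$ consists of a matching $\pi$ of $S$, of strands running from $S\setminus\pi$ to the target, and of pairs in the target. Hence
\begin{equation}\label{eq:MS}
M_S=\Sym(Q)\otimes T_S,\qquad Q=\bigoplus_i\Sym^2H_i,\qquad T_S=\bigoplus_{\pi}\ \bigotimes_{s\in S\setminus\pi}H_{i(s)}.
\end{equation}
The subspace $T_S$ is stable under $\mathfrak{sl}_2$, and its weight spaces are finite-dimensional.

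The subspace $Q\subset W$ consists of the quadratic elements. Let $q\in Q$. The part of $Y(q,u)$ with two creation operators is a power series in $u$. So for $n\ge0$, each term of $q_{(n)}$ contains an annihilation operator. It follows that $q_{(n)}$ preserves $Q\oplus\bC\vac$. It also preserves $T_S$: a term with one annihilation operator acts on one factor $H_{i(s)}$, and a term with two adds a pair to $\pi$.

By the commutator formula, the modes of $Q\oplus\bC\vac$ span a subalgebra $\fL$ of the Lie algebra of modes of $W$. Let $\fL_+\subset\fL$ be the subalgebra spanned by $\vac_{(-1)}$ and the $q_{(n)}$ with $n\ge0$. Since $Q$ is stable under $L_{-1}$, we have $\fL=\fL_++Q_{(-1)}$.

\begin{lemma}\label{lem:induced}
The natural map $\mathcal U(\fL)\otimes_{\mathcal U(\fL_+)}T_S\to M_S$ is an isomorphism. In particular, $Q$ generates $W$.
\end{lemma}
\begin{proof}
The left side is spanned by the ordered monomials in the $q_{(-1)}$, for $q$ in a basis of $Q$, applied to a basis of $T_S$. Filter $M_S$ by the degree in the symmetric algebra $\sA$. The leading term of $q_{(-1)}$ is multiplication by $q$. By \eqref{eq:MS}, the images of the spanning vectors therefore form a basis of $M_S$.
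\end{proof}

\begin{lemma}\label{lem:determined}
An intertwining operator from $(M_{S'},M_{S''})$ to $N$ is determined by the restriction of its map $J$ to $T_{S'}\otimes T_{S''}$.
\end{lemma}
\begin{proof}
Suppose that the restriction vanishes, and let $q\in Q$. For $f=u^n$ with $n\in\bZ$, the operator $q[f]_1$ involves only non-negative modes, so it preserves $T_{S'}$. By \eqref{eq:ward}, the space of all $m_2$ with $J(T_{S'}\otimes m_2)=0$ is stable under $\fL$. So it is all of $M_{S''}$. Taking $f=(u-1)^n$, we see in the same way that the space of all $m_1$ with $J(m_1\otimes M_{S''})=0$ is all of $M_{S'}$.
\end{proof}

\subsection{Bounded functionals}
Let $b_{i,k}=e_{i,0}e_{i,k}\in Q$. Then $\sum_k\eps^kY(b_{i,k},u)$ is the result of inserting the copairing $\one\to X_i\otimes X_i$ into $:\!a_i(u)a_i(u+\eps)\!:$. Its part with one annihilation operator acts on $H_i$ by
$$e_i(x)\longmapsto(u-x)^{-2h_i}e_i(u+\eps)+(u+\eps-x)^{-2h_i}e_i(u).$$
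After multiplying by $f\in\bC[u]$ and taking the residue, this becomes
\begin{equation}\label{eq:action}
e_i(x)\longmapsto\partial_x^{(2h_i-1)}\big(f(x)\,e_i(x+\eps)+f(x-\eps)\,e_i(x-\eps)\big).
\end{equation}

Let $S=S'\sqcup S''$, with $p_s$ as in Section \ref{sec:wick}.

\begin{definition}
A linear functional $\lambda$ on $T_{S'}\otimes T_{S''}$ is \emph{bounded} if for every colour $i$ and every $f\in\bC[u]$,
$$\lambda\circ\big(b_{i,k}[f]_1\otimes1+1\otimes b_{i,k}[f]_0\big)=0\quad\text{for all large }k.$$
\end{definition}

\begin{lemma}\label{lem:bounded}
Let $J$ come from an intertwining operator from $(M_{S'},M_{S''})$ to $N$, and let $\xi\in N'$. Then the restriction of $\xi\circ J$ to $T_{S'}\otimes T_{S''}$ is bounded.
\end{lemma}
\begin{proof}
The operator $b_{i,k}[f]_\infty$ is a sum of modes of degree at least $2h_i+k-1-\deg f$. As $N$ is lower bounded, $\xi\circ b_{i,k}[f]_\infty=0$ for large $k$. Now apply \eqref{eq:ward}.
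\end{proof}

Let $J_0$ be the map attached to the intertwining operator from $(M_{S'},M_{S''})$ to $M_S$ constructed in Subsection \ref{ssec:modules}. Let $T_S'$ be the graded dual of $T_S$.

\begin{proposition}\label{prop:functionals}
The map $J_0$ takes $T_{S'}\otimes T_{S''}$ to $\overline{T_S}$, and $\eta\mapsto\eta\circ J_0$ is a bijection from $T_S'$ to the space of bounded functionals.
\end{proposition}
\begin{proof}
The summands of $T_{S'}\otimes T_{S''}$ are indexed by the matchings $\rho$ of $S$ each of whose pairs lies in $S'$ or in $S''$. A functional $\lambda$ is the same as a family of power series
$$\varphi_\rho=\lambda\Big(\bigotimes_{s\in S\setminus\rho}e_{i(s)}(x_s-p_s)\Big),$$
where the tensor is taken in the summand $\rho$. Similarly, an element $\eta\in T_S'$ is the same as a family of polynomials $g_\pi=\eta\big(\bigotimes_{s\in S\setminus\pi}e_{i(s)}(x_s)\big)$, indexed by all matchings $\pi$ of $S$.

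The vertex operator of a product of factors $e_{i(s)}(x_s-1)$, evaluated at $z=1$, is the normally ordered product of the fields $a_{i(s)}(x_s)$. Each of these fields either creates $e_{i(s)}(x_s)$, or annihilates a factor $e_{i(t)}(x_t)$ with $t\in S''$. In the second case it contributes $K_{st}$ and the pair $\{s,t\}$. This proves the first assertion. It also shows that $\eta\circ J_0$ is the family
$$\varphi_\rho=\sum_\sigma K_\sigma\,g_{\rho\cup\sigma},$$
the sum being over the mixed matchings $\sigma$ of $S\setminus\rho$. Every $\pi$ is of the form $\rho\cup\sigma$ in exactly one way. So $\eta\mapsto\eta\circ J_0$ is injective, by the uniqueness in Theorem \ref{thm:wick}. Its image consists of bounded functionals, by Lemma \ref{lem:bounded}.

Conversely, let $\lambda\ne0$ be bounded, and let $\rho$ be maximal with $\varphi_\rho\ne0$. Apply
$$\lambda\circ\sum_k\eps^k\big(b_{i,k}[f]_1\otimes1+1\otimes b_{i,k}[f]_0\big)$$
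to the tensor defining $\varphi_\rho$. The terms which add a pair to $\rho$ are killed by $\lambda$. By \eqref{eq:action}, the other terms give $D_{i,f}\varphi_\rho$. So $\varphi_\rho$ is bounded. By Theorem \ref{thm:wick} there is an $\eta$ such that $\eta\circ J_0$ has the component $\varphi_\rho$ at $\rho$ and no other components. Subtract it from $\lambda$, and use induction on the number of non-zero components.
\end{proof}

\subsection{The universal property}

\begin{theorem}\label{thm:brauer}
For all $F,G\in\Mod(\cB)$, the pair $(M(F*G),\cY_{F,G})$ is a fusion product of the $W$-modules $M(F)$ and $M(G)$.
\end{theorem}
\begin{proof}
Fix a module $N$. Composition with $\cY_{F,G}$ maps $\Hom(M(F*G),N)$ to the space of intertwining operators from $(M(F),M(G))$ to $N$. As functors of $F$ or of $G$, both spaces take direct sums to products and cokernels to kernels. So it is enough to prove bijectivity for $F=P_{X_{S'}}$ and $G=P_{X_{S''}}$. Then $M(F*G)=M_S$.

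Let $J$ come from an intertwining operator to $N$. By Lemma \ref{lem:bounded} and Proposition \ref{prop:functionals}, there is a unique linear map $\Theta:N'\to T_S'$ such that
$$\xi\circ J=\Theta(\xi)\circ J_0\quad\text{on }T_{S'}\otimes T_{S''}.$$
The maps $J$ and $J_0$ both satisfy \eqref{eq:sl2}, and both satisfy \eqref{eq:ward} for $v\in Q$ and $f\in\bC[u]$. The operators on the right sides of these identities preserve $T_{S'}\otimes T_{S''}$. Hence $\Theta$ commutes with the transposed actions of $\mathfrak{sl}_2$ and $\fL_+$.

For $n\ne a$ the operator $L_0-n$ is invertible on $N_{[a]}$. So $\Theta$ maps $N_{[a]}^*$ to $(T_S)_{[a]}^*$. Write $\mathrm{pr}_a$ for the projection to weight $a$. By the injectivity in Proposition \ref{prop:functionals}, the map $\mathrm{pr}_aJ_0$ takes $T_{S'}\otimes T_{S''}$ onto $(T_S)_{[a]}$. If $\mathrm{pr}_aJ_0(y)=0$, then $\xi(J(y))=\Theta(\xi)(J_0(y))=0$ for all $\xi\in N_{[a]}^*$, so $\mathrm{pr}_aJ(y)=0$. We can therefore define
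$$\psi:T_S\to N,\qquad\psi(\mathrm{pr}_aJ_0(y))=\mathrm{pr}_aJ(y).$$
The transpose of $\psi$ is $\Theta$, so $\psi$ commutes with $\mathfrak{sl}_2$ and $\fL_+$.

By Lemma \ref{lem:induced}, $\psi$ extends to an $\fL$-linear map $M_S\to N$. The extension commutes with all modes of $W$, since $Q$ generates $W$. It commutes with $\mathfrak{sl}_2$, since $\mathfrak{sl}_2$ normalizes $\fL$. By Lemma \ref{lem:determined}, $J=\psi\circ J_0$. Finally, this equation forces the values of $\psi$ on $T_S$, which generates $M_S$. So $\psi$ is unique.
\end{proof}

\begin{remark}\label{rmk:C1}
By Lemma \ref{lem:induced}, $Q$ strongly generates $W$. So $M_S/C_1(M_S)=M_S/Q_{(-1)}M_S\cong T_S$. This space is infinite-dimensional when $S\neq\emptyset$.
\end{remark}

\section{The fusion product: the general case}\label{sec:general}

\subsection{}
Let $\cD$ be any category over $\cB$, and let $V$ be its vertex algebra.

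\begin{theorem}\label{thm:fusion}
For all $F,G\in\Mod(\cD)$, the pair $(M(F*G),\cY_{F,G})$ is a fusion product of the $V$-modules $M(F)$ and $M(G)$. The constraints of the fusion product exist on $O_V$, and
$$M:(\Mod(\cD),*)\longrightarrow(O_V,\boxtimes)$$
is an equivalence of symmetric monoidal categories.
\end{theorem}
\begin{proof}
We regard $F$ and $G$ as $R$-modules in $\Mod(\cB)$, as in Lemma \ref{lem:algebra}. Then $V=M(R)$, and the unit of $R$ gives a homomorphism $W\to V$. Put $E=F*_\cB G$, and let $l,r:R*_\cB E\to E$ be the actions through $F$ and through $G$. Write $\cY^\cB$ for the operators of Subsection \ref{ssec:modules} formed over $\cB$, and put
$$Y^l=M(l)\circ\cY^\cB_{R,E},\qquad Y^r=M(r)\circ\cY^\cB_{R,E}.$$

Let $\cY$ be an intertwining operator of $V$-modules from $(M(F),M(G))$ to $N$. By Theorem \ref{thm:brauer}, $\cY=\psi\circ\cY^\cB_{F,G}$ for a unique morphism of $W$-modules $\psi:M(E)\to N$. We claim that
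\begin{equation}\label{eq:lr}
\psi\circ Y^l(v,z)=Y_N(v,z)\circ\psi=\psi\circ Y^r(v,z)\qquad\text{for all }v\in V.
\end{equation}

The Jacobi identity for the triple $(R,F,G)$ implies weak commutativity and weak associativity. Apply $M(r)$ to the first and $M(l)$ to the second. For $k$ large, depending on $v,m_1,m_2$, we obtain
\begin{align*}
(z_1-z_2)^k\Big(Y^r(v,z_1)\cY^\cB_{F,G}(m_1,z_2)m_2-\cY^\cB_{F,G}(m_1,z_2)Y(v,z_1)m_2\Big)&=0,\\
(z_0+z_2)^k\Big(Y^l(v,z_0+z_2)\cY^\cB_{F,G}(m_1,z_2)m_2-\cY^\cB_{F,G}(Y(v,z_0)m_1,z_2)m_2\Big)&=0.
\end{align*}
The operator $\cY$ satisfies both identities with $Y_N$ in place of $Y^r$ and $Y^l$. Apply $\psi$ to the first identity and subtract:
$$(z_1-z_2)^k\big(Y_N(v,z_1)\psi-\psi Y^r(v,z_1)\big)\cY^\cB_{F,G}(m_1,z_2)m_2=0.$$
This equation takes place in $N((z_1))((z_2))$, where $z_1-z_2$ acts invertibly. The coefficients of $\cY^\cB_{F,G}$ span $M(E)$, so we get the second equality in \eqref{eq:lr}. The first follows in the same way from weak associativity, working in $N((z_0))((z_2))$ and then substituting $z_0=z_1-z_2$.

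By Theorem \ref{thm:brauer}, the coefficients of $\cY^\cB_{R,E}$ span $M(R*_\cB E)$. So \eqref{eq:lr} gives $\psi\circ M(l-r)=0$. By Lemma \ref{lem:algebra}, $\psi$ factors through $M(F*_\cD G)$, and the resulting map is $V$-linear by \eqref{eq:lr}. It is unique because $\psi$ is. This proves the first assertion.

By the Jacobi identity for three arbitrary functors, the matrix coefficients of a product of the operators $\cY_{F,G}$ and of the corresponding iterate are expansions of one rational function. Here the two targets are identified by the associativity constraint of $*$. So that constraint is the associativity constraint of the fusion product. In the same way, skew-symmetry identifies the braiding with the symmetry of $*$. The unit constraints agree by the definition of the action of $V$.
\end{proof}

In particular, $O_V$ has a description in terms of modules alone. It consists of the quotients of direct sums of fusion products of the modules $\Hom(X_i,\sA)$, the empty product being $V$.

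\section{Schur-Weyl duality for pre-Tannakian categories}\label{sec:main}

\subsection{The Schur-Weyl functor}
Let $\cC$ be a countably generated pre-Tannakian category. Choose a covering family $X_1,X_2,\dots$ (finite or infinite) by Lemma \ref{lem:cover}, and put $h_i=i$. Let $\cD\subset\cC$, $V$ and $O_V$ be the associated objects. Using Proposition \ref{prop:abelian}, we regard $\Lambda$ as a functor $O_V\to\Ind\cC$.

\begin{definition}
The \emph{Schur-Weyl functor} is
$$SW:\cC^{op}\to O_V,\qquad SW(Z)=\Hom_\cC(Z,\sA).$$
We put $\widehat O_V=O_V/\Ker\Lambda$, and write $\widehat{SW}$ for the induced functor to $\widehat O_V$.
\end{definition}

The modules $SW(Z)$ are graded by $\bZ_+$ and have finite-dimensional weight spaces.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item The functor $SW$ is fully faithful. The space of intertwining operators from $(SW(Z_1),SW(Z_2))$ to $SW(Z_3)$ is $\Hom_\cC(Z_3,Z_1\otimes Z_2)$.
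\item The fusion product descends to $\widehat O_V$. The functor $\widehat{SW}$ is a symmetric monoidal equivalence from $\cC^{op}$ to the category of finite-length objects of $\widehat O_V$.
\item If $\cC$ is semisimple, then $\widehat O_V=O_V$ and $V$ is simple.
\item If the covering family consists of one object $X$, then $V$ is a vertex operator algebra of central charge $\dim X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The module $SW(Z)$ is the image of $Z^*$ under the fully faithful right adjoint of $\Lambda$ (Lemma \ref{lem:GP}). So $SW$ is fully faithful and $\Lambda(SW(Z))=Z^*$. By Theorem \ref{thm:fusion} and Lemma \ref{lem:GP}, $\Lambda$ is symmetric monoidal for the fusion product. The space of intertwining operators in (1) is therefore
$$\Hom\big(SW(Z_1)\boxtimes SW(Z_2),SW(Z_3)\big)=\Hom(Z_1^*\otimes Z_2^*,Z_3^*).$$

If $\Lambda$ inverts a morphism $\psi$, then it inverts $\psi\boxtimes\mathrm{id}$. So the fusion product descends, and $\Lambda$ induces a symmetric monoidal equivalence $\widehat O_V\cong\Ind\cC$. This equivalence takes $\widehat{SW}$ to the duality functor of $\cC$, which proves (2).

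If $\cC$ is semisimple, then $\cD=\cC$ and $\Lambda$ is an equivalence. The module $V$ corresponds to the simple object $\one$, which gives (3). Part (4) was noted in Section \ref{sec:free}.
\end{proof}

Together with Lemma \ref{lem:cover}, this proves Theorem B.

\begin{remark}
We do not know whether a conformal vector can be arranged for categories which are not covered by one object. Also, $O_V$ is in general smaller than the category of all $V$-modules, and we do not describe the other modules.
\end{remark}

\subsection{The converse}
Fix $\cB$ and the $h_i$, and hence $W$. By an \emph{extension of $W$ in $O_W$} we mean a M\"obius vertex algebra $V$ of CFT type, with a homomorphism $W\to V$ which makes $V$ an object of $O_W$.

\begin{theorem}\label{thm:converse}
The assignment $\cD\mapsto V$ is a bijection from equivalence classes of categories over $\cB$ to isomorphism classes of extensions of $W$ in $O_W$. The category $\cD$ is a semisimple pre-Tannakian category if and only if $O_V$ is semisimple.
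\end{theorem}
\begin{proof}
Let $V$ be such an extension. By Proposition \ref{prop:abelian}, $V=M(R)$ for an essentially unique $R\in\Mod(\cB)$, and the map $W\to V$ comes from a morphism $P_\one\to R$. Since $V$ is of CFT type, $R$ has finite-dimensional values and $R(\one)=\bC$.

The vertex operator of $V$ is an intertwining operator of $W$-modules. By Theorem \ref{thm:brauer}, it equals $M(\mu)\circ\cY_{R,R}$ for a unique $\mu:R*R\to R$. By uniqueness, $\mu$ is unital because the vertex operator extends the action of $W$, and commutative because of skew-symmetry.

Compare weak associativity in $V$ with weak associativity for the triple $(R,R,R)$, as in the proof of Theorem \ref{thm:fusion}. We find that $M\big(\mu(1*\mu)-\mu(\mu*1)\big)$ kills all coefficients of $\cY_{R,R*R}(v_1,z_1)\cY_{R,R}(v_2,z_2)v_3$. These coefficients span $M(R*R*R)$, so $\mu$ is associative.

Thus extensions are the same as the commutative algebras of Lemma \ref{lem:algebra}, and the bijection follows from that lemma. The last assertion holds because $O_V\cong\Mod(\cD)$.
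\end{proof}

\section{$\Dab$ and the parabolic category $O$ for $\gl_\infty$}\label{sec:Snu}

In this section we take one colour with $h=1$, and we take $\cD=\Dk$, with $X$ the permutation object $\fh$. We write $V_\nu$ for the resulting vertex operator algebra. Its central charge is $\nu$.

\subsection{The Fock object as a complex tensor power}
Let $\cH=\Sym(H)$ be the Heisenberg vertex operator algebra of rank one. Choose a homogeneous basis $v_0=\vac,v_1,v_2,\dots$ of $\cH$ which is orthonormal for its invariant bilinear form. This identifies $(\cH,\vac)$ with the unital vector space $\bC^\infty$ of \cite{EA2}, with indices starting at $0$. Let $U$ be the span of the $v_j$ with $j\ge1$, and let $E_{jk}$ be the matrix units of $\gl_\infty$.

We recall some facts from \cite{D3} and \cite{EA1}. The self-dual object $\Delta_k$ of $\Dk$ interpolates the span of the injections $\{1,\dots,k\}\to\{1,\dots,n\}$. Each $\fh^{\otimes r}$ is a direct sum of objects $\Delta_k$, one for each set partition of $\{1,\dots,r\}$. Each $\Delta_k\otimes\Delta_l$ is a direct sum of objects $\Delta_j$ with $j\ge k$. The space $\Hom(\Delta_k,\Delta_l)$ has a basis $[\pi]$ indexed by the partial bijections from $\{1,\dots,k\}$ to $\{1,\dots,l\}$. For $\nu=n$, the morphism $[\pi]$ takes an injection to the sum of all injections which coincide with it exactly along $\pi$.

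The complex tensor power is
$$\Hnu=\bigoplus_{k\ge0}(U^{\otimes k}\otimes\Delta_k)^{S_k}.$$
The action of $\gl_\infty$ on it interpolates the action on $\cH^{\otimes n}$ (\cite[Section 6]{EA2}). As before, an identity which is polynomial in $\nu$ may be checked on representations of $S_n$ for large $n$.

The isomorphism $\Sym(\bC^n\otimes H)\cong\cH^{\otimes n}$ comes from the decomposition of the $\fh^{\otimes r}$ by set partitions, which does not depend on $n$. So it gives an isomorphism $\sA\cong\Hnu$ for all $\nu$.

For $v\in\cH$, let $\tilde v\in V_\nu$ be the element interpolating $\sum\vac\otimes\dots\otimes v\otimes\dots\otimes\vac$, where $v$ runs through all positions. By interpolation,
\begin{equation}\label{eq:single}
\text{the mode }\tilde v_{(n)}\text{ acts on }\Hnu\text{ as the matrix of }v_{(n)}\in\End(\cH).
\end{equation}
This matrix is an infinite combination of the $E_{jk}$, but only finitely many of its terms act on each weight space of $L_0$.

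\subsection{Parabolic category $O$}
Let $\Opt$ be the category of $\gl_\infty$-modules which are direct sums of Schur functors $S^\lambda U$ over $\gl(U)$, with $E_{00}$ acting on $S^\lambda U$ by $\nu-|\lambda|$. The $E_{0j}$ with $j\geq1$ lower $|\lambda|$, so they generate a locally nilpotent action.

The category $\Op$ of \cite[Section 4.2]{EA2} is the full subcategory of modules which are quotients of $\Sym(U)\otimes E$ for a polynomial $\gl(U)$-module $E$ of finite length. Here $\Sym(U)$ acts through the $E_{j0}$.

For $N\in\Opt$, let $N[1^k]$ be the $\gl(U)$-weight space of weight $(1^k,0,0,\dots)$. The functors $N\mapsto N[1^k]$ are exact, and they vanish simultaneously only on $N=0$.

\begin{proposition}\label{prop:Phi}
The functor $\Phi:F\mapsto F(\Hnu)$ is an equivalence $\Mod(\Dk)\to\Opt$. It identifies the quotients of the functors $P_A$ with the objects of $\Op$.
\end{proposition}
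\begin{proof}
We have $\Phi(F)[1^k]=F(\Delta_k)$. Put $G_k=\Phi(P_{\Delta_k})$, so that $\mathrm{id}\in G_k[1^k]$.

First we show that $\mathrm{id}$ generates $G_k$. Let $\pi$ be a partial bijection from $\{1,\dots,k\}$ to $\{1,\dots,l\}$. Apply to $\mathrm{id}$ the $E_{0j}$ for $j\le k$ outside the domain of $\pi$. Then relabel the remaining indices according to $\pi$, using $\gl(U)$. Then apply the $E_{j0}$ for $j\le l$ outside the image of $\pi$. Computing in $\cH^{\otimes n}$, we see that the result is $\sum_{\pi'\supseteq\pi}[\pi']$. These elements form a basis of $G_k[1^l]$, so $\mathrm{id}$ generates $G_k$.

Next, let $Z\in\Opt$ be generated by a vector $y\in Z[1^k]$. For $C\subset\{1,\dots,k\}$ put $y_C=\prod_{j\in C}E_{0j}\,y$. All $\gl(U)$-weights of $Z$ are non-negative, so every other monomial in the $E_{0j}$, $j\ge1$, kills $y$. The vector $y_C$ generates a quotient of $U^{\otimes(k-|C|)}$ over $\gl(U)$. By the PBW theorem, $Z$ is a quotient of
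\begin{equation}\label{eq:PBW}
\Sym(U)\otimes\bigoplus_CU^{\otimes(k-|C|)}.
\end{equation}
The weight space $(1^l)$ of \eqref{eq:PBW} has a basis indexed by partial bijections. Hence $\dim Z[1^l]\le\dim G_k[1^l]$.

Now let $N\in\Opt$ and $y\in N[1^k]$. Apply this bound to the submodule $Z\subset G_k\oplus N$ generated by $(\mathrm{id},y)$. The projection $Z\to G_k$ is surjective, so it is an isomorphism. Therefore $\Hom(G_k,N)=N[1^k]$.

So the $G_k$ are projective generators of $\Opt$, and $\Hom(G_k,\Phi(F))=\Hom(P_{\Delta_k},F)$. The $P_{\Delta_k}$ generate $\Mod(\Dk)$, and $\Phi$ is exact and preserves direct sums. Hence $\Phi$ is an equivalence. By \eqref{eq:PBW}, quotients of finite sums of the $G_k$ lie in $\Op$. Conversely, an object of $\Op$ is finitely generated over $\gl_\infty$, so it is such a quotient.
\end{proof}

The module $V_\nu=G_0$ is freely generated by a vector of $E_{00}$-weight $\nu$ which is killed by $\gl(U)$ and by the $E_{0j}$, $j\geq1$. So it is the parabolic Verma module $\Sym(U)$ of highest weight $(\nu,0,0,\dots)$.

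For $v\in U$, the leading term of $\tilde v_{(-1)}$ on $\Sym(U)$ is multiplication by $v$. So the elements $\tilde v$ generate the vertex algebra $V_\nu$. Thus \eqref{eq:single} describes the action of $V_\nu$ on any object of $\Op$ purely in terms of the action of $\gl_\infty$.

\subsection{The tensor structure}
Let $\Oph$ be the quotient of $\Op$ by the polynomial $\gl_\infty$-modules. By \cite[Section 10]{EA2}, the functor $SW=\Hom(\,\cdot\,,\Hnu)$ induces an equivalence $\widehat{SW}:\Dab^{op}\to\Oph$.

\begin{theorem}\label{thm:Snu}
The rule \eqref{eq:single} makes $\Op$ a full subcategory of the category of $V_\nu$-modules, closed under the fusion product. The fusion product descends to $\Oph$, and $\widehat{SW}$ is an equivalence of symmetric monoidal categories.
\end{theorem}
\begin{proof}
Propositions \ref{prop:abelian} and \ref{prop:Phi} give $\Opt\cong O_{V_\nu}$. Quotients of the functors $P_A$ are closed under convolution. So $\Op$ is closed under the fusion product, by Theorem \ref{thm:fusion}.

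The object $\fh$ covers $\Dab$, since this category has enough projectives and they lie in $\Dk$ (\cite[Section 4]{CO}). So we have an exact symmetric monoidal functor $\Lambda:\Op\to\Dab$ with $\Lambda(SW(Z))=Z^*$.

We check that $\Lambda$ kills the polynomial modules. Non-zero ones exist only when $\nu=n\in\bZ_+$. If $\Phi(F)$ is polynomial, then $F(\Delta_k)=0$ for $k>n$. By \eqref{eq:conv}, $F*P_{\Delta_{n+1}}$ vanishes on every $\Delta_l$, so it is zero. Hence $\Lambda(F)\otimes\Delta_{n+1}=0$, and so $\Lambda(F)=0$.

Thus $\Lambda$ induces a functor $\widehat\Lambda:\Oph\to\Dab$. Both $\widehat{SW}$ and $\widehat\Lambda\circ\widehat{SW}\cong(\,\cdot\,)^*$ are equivalences, so $\widehat\Lambda$ is one too. We conclude as in Theorem \ref{thm:main}(2).
\end{proof}

\begin{corollary}
Let $\nu\notin\bZ_+$, and let $L(\lambda)$ be the simple $\gl_\infty$-module of highest weight $(\nu-|\lambda|,\lambda)$. Then
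$$L(\lambda)\boxtimes L(\mu)\cong\bigoplus_\kappa L(\kappa)^{\oplus\,\bar g_{\lambda\mu}^\kappa},$$
where $\bar g^\kappa_{\lambda\mu}$ are the reduced Kronecker coefficients.
\end{corollary}
\begin{proof}
The module $L(\lambda)$ is the image of the simple object $X_\lambda$ under $SW$ (\cite[Sections 5, 7 and 10]{EA2}). The multiplicity of $X_\kappa$ in $X_\lambda\otimes X_\mu$ is $\bar g^\kappa_{\lambda\mu}$ (\cite{EA3}).
\end{proof}

\section{Contragredient modules and duality in category $O$}\label{sec:duality}

\subsection{}
Let $N\in\Op$. Its dual $N^\vee\in\Op$ is the sum of the duals of its weight spaces, with $A\in\gl_\infty$ acting by $\xi\mapsto\xi\circ A^T$ (\cite[Section 4.3]{EA2}). The contragredient $V_\nu$-module is the space $N'$, with $w\in V_\nu$ acting by
$$\xi\longmapsto\xi\circ Y\big(e^{zL_1}(-z^{-2})^{L_0}w,\,z^{-1}\big)$$
(\cite[Section 5.2]{FHL}). The following statement completes the proof of Theorem A.

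\begin{proposition}
The $V_\nu$-modules $N^\vee$ and $N'$ coincide.
\end{proposition}
\begin{proof}
The operator $L_0$ acts on $N$ as the diagonal matrix $L_0\in\End(\cH)$. By \eqref{eq:PBW} its eigenspaces are finite-dimensional, and each is a sum of weight spaces of $\gl_\infty$. So $N^\vee=N'$ as vector spaces.

Our basis of $\cH$ is orthonormal for the invariant form. Hence, for $v\in\cH$,
$$Y(v,z)^T=Y\big(e^{zL_1}(-z^{-2})^{L_0}v,\,z^{-1}\big).$$
The map $v\mapsto\tilde v$ commutes with $L_0$ and $L_1$. By \eqref{eq:single}, the elements $\tilde v$ therefore act in the same way on $N^\vee$ and on $N'$. These elements generate $V_\nu$.
\end{proof}

\end{document}
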